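# Coherent interactions of arbitrarily many pulses in mode-locked lasers with delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ pulses in a passively mode-locked laser with weak time-delayed feedback. Assuming a stable, well-localized single pulse, we prove that the positions and phases in the Haus master equation obey effective equations of motion. The error is quadratic in the interaction strength, uniformly in time and in $N$. For resonant feedback, sum rules give the linearized interaction in closed form. We obtain a necessary and sufficient stability condition for every splay state and every $N$. It corrects the phase-only Kuramoto description even when gain repulsion dominates. When feedback dominates, the sign of one single-pulse quantity decides whether the number of stable splay states grows with $N$ or stays bounded. Finally, one stable pair of pulses implies at least $(2^N-1)/N$ coexisting cluster patterns in a long cavity.

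**Highlights**

- Equations of motion with an error bound independent of the pulse number
- Sum rules for resonant feedback
- Stability and number of splay states for all $N$
- Exponentially many cluster patterns

---

A passively mode-locked laser [1] whose round-trip time far exceeds the gain recovery time emits pulses that can be switched on and off one by one [2]. Each of these temporal localized states moves in the gain depletion left by its predecessor, so that the train tends to become equidistant [3,4]. With the positions held fixed, the optical phases obey a Kuramoto model. Its $N$ splay states are $N$ different frequency combs, half of which are stable for large $N$ [5].

Optical feedback gives each pulse a satellite that can land on another pulse [6,7]. Seidel, Javaloyes and Gurevich [8] described the resulting competition of forces by equations of motion (EOM) for positions and phases. They obtained the EOM from the Haus master equation (HME) by a formal projection, tested them against simulations, and mapped the bifurcations of two pulses numerically. For more pulses, they proved stability of the equidistant train within the EOM without feedback. With feedback, they proposed a phase-only reduction and observed clusters and chaos in simulations.

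The present paper treats any number of pulses with feedback. First, we prove the EOM with an error bound, which lets us transfer stability results to the HME. Next, we evaluate the feedback force and its derivatives at resonance exactly. We then determine which splay states are stable when positions and phases both move. Finally, we show that all ways of dividing the train into clusters can be stable at the same parameter values.

Formal EOM are also available for a delay-equation model [9] and for active mode-locking [10]. Rigorous reductions are known for parabolic equations with local nonlinearities [11–13]. In the HME, the carriers make the nonlinearity nonlocal, and their memory supplies the leading force. Our proof follows the strategy of these works, in particular the repeated freezing of the linearization in [12] and the use of uniform norms in [13].

We use the model of [8] for the field $E$, gain $g$ and absorption $q$,

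$$\partial_\xi E=\Big(\frac{\partial_z^2}{2\gamma^2}+\frac{1-i\alpha_g}{2}g-\frac{1-i\alpha_q}{2}q-k\Big)E+\eta e^{i\Omega}E(z-\tau_f),\tag{1}$$

$$\partial_zg=\Gamma(g_0-g)-g|E|^2,\qquad \partial_zq=q_0-q-sq|E|^2.\tag{2}$$

Here $\xi$ counts round trips, and all fields are $\tau$-periodic in the fast time $z$. The feedback has rate $\eta$, phase $\Omega$ and delay $\tau_f$. The other parameters are the bandwidth $\gamma$, the loss $k$, the linewidth enhancement factors $\alpha_{g,q}$, the gain recovery rate $\Gamma$, the unsaturated values $g_0,q_0$ and the saturation ratio $s$. We write $\|\cdot\|$ for the supremum norm and $\langle a,b\rangle=\mathrm{Re}\int_{\mathbb R}\bar ab\,dz$. Our standing assumption concerns a single pulse.

**(H)** *For $\eta=0$ there is a pulse $e^{i\omega\xi}U(z-v\xi)$ on the real line. Its linearization $L$, acting on bounded uniformly continuous fields, has a semisimple double eigenvalue zero with modes $e_t=-U'$ and $e_p=iU$. The rest of the spectrum lies in the left half-plane, away from the imaginary axis. The profile $U$, the adjoint neutral modes $w_{t,p}$ and their first two derivatives are $O(e^{-\kappa|z|})$, where $2\Gamma<\min(\kappa,1)$.*

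The last inequality says that the gain tail is the longest one. In [8], $\Gamma=0.08$ and the field tails are estimated to decay on a scale of about 2. We normalize $\langle w_i,e_j\rangle=\delta_{ij}$ and work in the frame that moves and rotates with the pulse.

A state with $N$ pulses is written as

$$E=\Psi+R,\qquad \Psi=\sum_{m\in\mathbb Z}U_m,\qquad U_m=e^{i\varphi_m}U(z-z_m),\tag{3}$$

where $z_{m+N}=z_m+\tau$ and $\varphi_{m+N}=\varphi_m$. Let $X_m=(z_m,\varphi_m)$, and let $d_m=z_m-z_{m-1}$ be the gaps. The first result is proved in Apps. A.1–A.4.

**(I)** *There are constants $\varepsilon_0,K,\nu>0$, independent of $N,\tau,\tau_f,\Omega$, with the following property. Let $\varepsilon=\eta+e^{-\Gamma d}\le\varepsilon_0$, and let the initial field lie within $\delta\le\varepsilon_0$ of a train $\Psi$ with gaps at least $d+1$. Put $r=\varepsilon+\delta e^{-\nu\xi}$. As long as all gaps remain at least $d$, the solution has the form (3) with $\|R\|\le Kr$, and*

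$$\partial_\xi X_m=Ce^{-\Gamma d_m}+\eta\sum_{l\in\mathbb Z}f(\tau_f+z_l-z_m,\ \Omega+\varphi_l-\varphi_m)+\mathcal E_m,\qquad|\mathcal E_m|\le Kr^2.\tag{4}$$

The components $j=t,p$ of the two forces are

$$f_j(x,\chi)=\langle w_j,e^{i\chi}U(\cdot-x)\rangle,\qquad C_j=\langle w_j,V\rangle,\qquad V=-\frac{1-i\alpha_g}{2}\,T\,e^{-\Gamma z-P(z)}U.\tag{5}$$

Here $P(z)=\int_{-\infty}^z|U|^2dy$ and $T=\int e^{\Gamma z}g_s|U|^2dz$, where $g_s$ is the gain profile of the single pulse. Without $\mathcal E_m$, Eq. (4) has the form found in [8], where $f_j$ is written as $L_j(x)\sin(\chi+u_j(x))$. The new content is the bound. After a short transient, tail overlap, absorber attraction, shape deformation and carrier depletion by satellites together contribute only $O(\varepsilon^2)$.

From now on the gain force is repulsive, $C_t>0$, as found in [8], and $\eta>0$. We define

$$\beta=\Gamma C_te^{-\Gamma\tau_f},\qquad c=C_p/C_t,\qquad\Lambda=\tau-N\tau_f.$$

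The *long-cavity limit* is $\tau_f\to\infty$ at fixed $N\ge2$, $\eta/\beta$ and $\Lambda$. In this limit, each satellite acts only on the next pulse. The bond between two neighbors is described by the offset and phase of the satellite,

$$Y_m=(x_m,\chi_m)=(\tau_f-d_m,\ \Omega+\varphi_{m-1}-\varphi_m).$$

The EOM become

$$\partial_\xi Y_m=F(Y_{m-1})-F(Y_m),\qquad F(x,\chi)=\frac{\beta}{\Gamma}\binom1c e^{\Gamma x}+\eta f(x,\chi),\tag{6}$$

with $\sum x_m=-\Lambda$ and $\sum\chi_m=N\Omega \pmod{2\pi}$.

Stability in Eq. (6) carries over to the HME in this limit (App. A.6.1). If a steady state is linearly stable, all HME solutions starting near the corresponding train stay near it forever and end within $O(\varepsilon)$ of it, up to a common shift and phase. If it has a growing mode, some nearby HME solutions leave a fixed neighborhood of it.

The central object is therefore the $2\times2$ matrix $H=\partial F/\partial(x,\chi)$. At $x=0$, its feedback part needs no overlap integrals. Let $v_k$ and $\omega_k$ be the derivatives of the single-pulse drift and frequency with respect to the loss. In App. A.5 we prove the sum rules

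$$\langle w_t,U\rangle=-v_k,\quad\langle w_p,U\rangle=-\omega_k,\quad\langle w_t,iU'\rangle=0,\quad\langle w_p,iU'\rangle=-\gamma^2v.\tag{7}$$

They give $f(0,\chi)=(-v_k\cos\chi,\ \sin\chi-\omega_k\cos\chi)$ and

$$H(0,\chi)=\beta\begin{pmatrix}1&0\\c&0\end{pmatrix}+\eta\cos\chi\begin{pmatrix}1&0\\0&1\end{pmatrix}+\eta\sin\chi\begin{pmatrix}0&v_k\\ \gamma^2v&\omega_k\end{pmatrix}.\tag{8}$$

Two combinations will control the dynamics,

$$\alpha_*=cv_k-\omega_k,\qquad\mathcal D=\omega_k^2+4\gamma^2vv_k.\tag{9}$$

The last matrix in Eq. (8) has the eigenvalues $\mu_\pm=(\omega_k\pm\sqrt{\mathcal D})/2$.

We begin with two pulses far from all others. The leading one feels no force, so $\partial_\xi Y=-F(Y)$. A *stable pair* is a zero $Y_b=(x_b,\chi_b)$ of $F$ with $\operatorname{tr}H>0$ and $\det H>0$. For $v_k>0$ there is an explicit pair (App. A.6.2),

$$x_b=0,\qquad\chi_b=-\arctan\alpha_*,\qquad\text{at}\quad\frac\eta\beta=\frac{\sqrt{1+\alpha_*^2}}{\Gamma v_k}.\tag{10}$$

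It is stable exactly when

$$\alpha_*\omega_k<2+\Gamma v_k,\qquad\Gamma v_k(1+\alpha_*^2)+(1-\alpha_*\mu_+)(1-\alpha_*\mu_-)>0,\tag{11}$$

and it then persists for nearby $\eta/\beta$. The second condition is automatic if $\mathcal D\le0$, and both hold if $\alpha_*=0$.

We turn to $N$ equidistant pulses. Equation (6) has the $N$ splay states

$$x_m=\tau_f-\tau/N,\qquad\chi_m=\chi=\Omega-2\pi n/N,\qquad n=0,\dots,N-1.$$

Let $h_\pm$ be the eigenvalues of $H$ at such a state. The next statement and its consequences are derived in App. A.6.3.

**(II)** *A splay state is linearly stable if and only if $h_\pm\ne0$ and $|\arg h_\pm|<\pi/N$. Equivalently,*

$$\operatorname{tr}H>0,\qquad\det H>0,\qquad(\operatorname{tr}H)^2>4\cos^2(\pi/N)\det H.\tag{12}$$

*For resonant feedback, $\tau_f=\tau/N$,*

$$\begin{aligned}\operatorname{tr}H&=\beta+\eta(2\cos\chi+\omega_k\sin\chi),\\ \det H&=\beta\eta(\cos\chi-\alpha_*\sin\chi)+\eta^2(\cos\chi+\mu_+\sin\chi)(\cos\chi+\mu_-\sin\chi).\end{aligned}\tag{13}$$

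The angle $\pi/N$ is known from cyclic pursuit on a directed ring [14]. Here it tells us how far two-pulse phase portraits can be extrapolated, since the two-pulse eigenvalues are $-2h_\pm$. At fixed spacing and $\chi$, a stable node remains stable for every $N$. A stable focus is always unstable for $N>\pi/|\arg h_\pm|$, through a wave of timing and phase that travels around the ring.

At resonance we can count the stable combs. First let gain repulsion dominate, $\eta\ll\beta$. Uniformly in $N$, the condition becomes

$$\cos\chi-\alpha_*\sin\chi+O(\eta/\beta)>0.\tag{14}$$

This is a half-circle, but it is not the one obtained by freezing the positions, as in App. A.6.2 of [8]. That reduction gives $\cos\chi+\omega_k\sin\chi>0$ and misses the term $cv_k$ in $\alpha_*$. Feedback changes the gaps by only $O(\eta/\beta)$, but the gain converts this change into a frequency shift of order $\eta$. Unless $cv_k=0$, the discrepancy survives however stiff the repulsion is.

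Now let feedback dominate. For $\eta/\beta\to\infty$ at fixed $N$, the stable values of $\chi$ form an arc around zero of length

$$a_N=\begin{cases}\pi-(\arctan\mu_+-\arctan\mu_-),&\mathcal D\ge0,\\[4pt]\displaystyle\sum_\pm\operatorname{arccot}\frac{\sqrt{|\mathcal D|}\cot(\pi/N)\pm\omega_k}{2},&\mathcal D<0,\end{cases}\tag{15}$$

where $\operatorname{arccot}$ takes values in $(0,\pi)$. The number of stable splay states differs from $Na_N/2\pi$ by at most one. For $\mathcal D>0$, a fixed fraction smaller than one half is stable at large $N$. For $\mathcal D<0$, the number is *bounded*, because

$$\lim_{N\to\infty}\frac{Na_N}{2\pi}=\frac{2}{\sqrt{|\mathcal D|}}.\tag{16}$$

A state with $\chi=0$ is always stable, since $H$ then has the eigenvalues $\eta$ and $\eta+\beta$. For large $N$ and dominant feedback, it is the only stable splay state if $\mathcal D<-1$. The choice $\Omega=2\pi n/N$ then selects the $n$-th comb. If $\mathcal D<-4$, there are feedback phases for which no splay state is stable. For a real pulse with $\alpha_g=\alpha_q=0$, one has $\mathcal D=2\gamma^2\partial_k(v^2)$, so $\mathcal D<0$ means that extra loss slows the drift.

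The suppression of multistability also appears in the other order of limits. Let $\mathcal D<0$ and take $N\to\infty$ first. For large $\eta/\beta$, the stable fraction is asymptotic to

$$\frac\beta\eta\,\frac{\sqrt{(2\alpha_*+\omega_k)^2+|\mathcal D|}}{\pi|\mathcal D|}.\tag{17}$$

Finally, we consider non-equidistant trains. Binding by satellites was reported in [6], and two cluster patterns of six pulses were found numerically in [8]. A *pattern* marks each of the $N$ bonds as bound or free, with $M\ge1$ free bonds. Its trains have $Y_m=Y_b$ on bound bonds. On free bonds, $\chi_m$ is arbitrary and

$$x_m=-\ell,\qquad\ell=\frac{\Lambda+(N-M)x_b}{M}.$$

In App. A.6.4 we prove the following.

**(III)** *Fix $N\ge2$ and a value of $\eta/\beta$ at which a stable pair exists. Take $\Lambda$ sufficiently large, and then $\tau_f$ sufficiently large. For each of the $2^N-1$ patterns, every HME solution that starts near one of its trains stays near this family of trains for all $\xi\ge0$, and ends within $O(e^{-\Gamma\ell})$ of it.*

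After identifying cyclic relabelings, at least $(2^N-1)/N$ distinct patterns coexist. Phases are locked within each cluster, and no locking between clusters is required. Equations (10) and (11) give an explicit sufficient condition for this regime.

In conclusion, we have proved the position and phase equations of a mode-locked laser with feedback, with an error bound independent of the pulse number. We have solved the stability problem of its splay states for every $N$, in closed form at resonance. The coupling to positions shifts the Kuramoto stability window for weak feedback, and it can reduce the number of stable combs from about $N/2$ to a constant when feedback dominates. Sufficiently detuned feedback can instead stabilize exponentially many cluster patterns.

These results are asymptotic and rest on (H), which we assume. We have not evaluated $K$ or $\mathcal D$ for a particular laser. The cavity length needed to transfer stability to the HME depends on $N$, and we do not resolve the motion inside the small attracting neighborhoods. The chaos reported in [8] remains a numerical observation.

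## A. Appendix: Proof and analysis of the equations of motion

### A.1 Definitions

In Apps. A.1–A.4, the constants $K$ and those implied by $O(\cdot)$ depend only on the single-pulse problem. All gaps are at least $d$, so $e^{-\Gamma d}\le\varepsilon$ and $e^{-\kappa d}\le\varepsilon^2$.

For bounded $E$, the gain equation has the unique bounded solution

$$g[E](z)=\Gamma g_0\int_{-\infty}^z\exp\Big(-\int_y^z(\Gamma+|E|^2)\Big)dy\in[0,g_0].$$

It is periodic if $E$ is, and $q[E]$ is defined likewise. In the comoving frame, the HME reads

$$\partial_\xi E=\mathcal F(E)+\eta e^{i\Omega}E(\cdot-\tau_f),\qquad\mathcal F(E)=\frac{E''}{2\gamma^2}+vE'-i\omega E+G[E]E,$$

with $G=\frac{1-i\alpha_g}2g-\frac{1-i\alpha_q}2q-k$ and $\mathcal F(U)=0$. The variation $\tilde g=Dg[E]R$ solves

$$\tilde g'=-(\Gamma+|E|^2)\tilde g-2g[E]\,\mathrm{Re}(\bar ER).\tag{A.1}$$

For $E$ in a bounded set, this gives

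$$|\tilde g(z)|\le K\int_{-\infty}^ze^{-\Gamma(z-y)}|R(y)|\,dy.\tag{A.2}$$

The absorber obeys the same bound. Differentiating (A.1) again with respect to $E$ shows that $E\mapsto G[E]E$ has bounded first and second derivatives on bounded sets.

We write $L_\Psi=D\mathcal F(\Psi)$ and $L_m=D\mathcal F(U_m)$. An index $m$ on $w_j$, $e_j$ or $V$ denotes the shift and rotation that take $U$ to $U_m$. We call $R$ *transverse* if $\langle w_{j,m},R\rangle=0$ for all $j,m$. Since $L_m$ generates an analytic semigroup, (H) gives $\nu_0>0$ such that

$$\|e^{\xi L_m}R\|\le Ke^{-\nu_0\xi}\|R\|\quad\text{for transverse }R.\tag{A.3}$$

We also use

$$b_m(z)=\sum_{l\ne m}e^{-\Gamma|z-z_l|}\le K\varepsilon e^{\Gamma|z-z_m|}.$$

### A.2 Residual of the superposition

Because $\mathcal F(U_m)=0$,

$$\mathcal F(\Psi)=\sum_m\big(G[\Psi]-G[U_m]\big)U_m.$$

Fix $m$ and set $z_m=\varphi_m=0$. Subtracting the two gain equations shows that $\Delta g=g[\Psi]-g_s$ equals

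$$\Delta g(z)=-\int_{-\infty}^ze^{-\Gamma(z-y)-P(z)+P(y)}\,g[\Psi](y)\,\big(|\Psi|^2-|U|^2\big)(y)\,dy.$$

The cross terms in $|\Psi|^2$ sum to $O(e^{-\kappa d})$, so $|\Psi|^2-|U|^2=\sum_{l\ne m}|U_l|^2+O(\varepsilon^2)$. The contribution $I_l$ of $|U_l|^2$ to $\Delta g$ satisfies

$$|I_l|\le K\min\big(e^{-\Gamma|z-z_l|},\ e^{2\Gamma(z-z_l)}\big).$$

The first of these bounds gives

$$|\Delta g|\le K(b_m+\varepsilon^2)\le K\varepsilon e^{\Gamma|z|}.\tag{A.4}$$

Use the first bound for $l\le m-2$ and the second for $l\ge m+1$. These terms then sum to $O(\varepsilon^2e^{2\Gamma|z|})$. The remaining term is

$$I_{m-1}=-e^{-\Gamma d_m}e^{-\Gamma z-P(z)}\int_{-\infty}^{z+d_m}e^{\Gamma y}e^{P(y-d_m)}g[\Psi](y-d_m)\,|U(y)|^2dy.$$

We simplify this integral in three steps.

1. $P$ is bounded and $P(y)\le Ke^{\Gamma y}$, so $e^{P(y-d_m)}=1+O(\varepsilon e^{\Gamma|y|})$.
2. By (A.4) for pulse $m-1$, $g[\Psi](y-d_m)=g_s(y)+O(\varepsilon e^{\Gamma|y|})$.
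3. Extending the integral to $+\infty$ adds at most $Ke^{-\Gamma(z+d_m)}\int e^{2\Gamma y}|U|^2dy$.

The integral is thus $T+O(\varepsilon e^{\Gamma|z|})$, and

$$\Delta g=-Te^{-\Gamma d_m}e^{-\Gamma z-P(z)}+O(\varepsilon^2e^{2\Gamma|z|}).$$

The absorber recovers at the rate $1>2\Gamma$. The analogous integral formula gives

$$|\Delta q|\le K\sum_{l\ne m}e^{-2\Gamma|z-z_l|}+K\varepsilon^2\le K\varepsilon^2e^{2\Gamma|z|}.$$

In particular, $\Delta q$ also satisfies (A.4). We multiply by $U_m$ and sum over $m$. Since $\kappa>2\Gamma$,

$$\mathcal F(\Psi)=\sum_me^{-\Gamma d_m}V_m+O(\varepsilon^2)=O(\varepsilon)\tag{A.5}$$

in the supremum norm.

### A.3 Linearization

We first show that

$$|(L_\Psi-L_m)R|(z)\le K\big(b_m(z)+\varepsilon\big)\|R\|.\tag{A.6}$$

The difference on the left is

$$(G[\Psi]-G[U_m])R+(\Psi-U_m)\,DG[\Psi]R+U_m\,(DG[\Psi]-DG[U_m])R.$$

The first term is controlled by (A.4), and the second by the decay of $U$. For the third, (A.1) shows that $u=(Dg[\Psi]-Dg[U_m])R$ solves

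$$u'+(\Gamma+|U_m|^2)u=-(|\Psi|^2-|U_m|^2)\,Dg[\Psi]R-2g[\Psi]\,\mathrm{Re}\big(\overline{(\Psi-U_m)}R\big)-2\Delta g\,\mathrm{Re}(\bar U_mR).$$

The right-hand side is bounded by $K(\sum_{l\ne m}e^{-\kappa|z-z_l|}+\varepsilon)\|R\|$. Integration against $e^{-\Gamma(z-y)}$ gives $|u|\le K(b_m+\varepsilon)\|R\|$. The same argument applies to the absorber, which proves (A.6).

Now fix any point $z_*$, let $m$ be the nearest pulse, and put $\rho(z)=e^{-\Gamma|z-z_*|/2}$. All other pulses are at least $d/2$ away from $z_*$. Hence (A.6) gives

$$\|\rho\,(L_\Psi-L_m)R\|\le K\varepsilon^{1/4}\|R\|.$$

By (A.2), $L_m$ is a drift-diffusion operator plus an operator that is bounded in the weighted norm $\|\rho\,\cdot\|$, uniformly in $z_*$. Therefore $e^{\xi L_m}$ is bounded by $Ke^{K\xi}$ in that norm. The same bound holds for $e^{\xi L_\Psi}$ in the unweighted norm. We evaluate

$$e^{\xi L_\Psi}R=e^{\xi L_m}R+\int_0^\xi e^{(\xi-t)L_m}(L_\Psi-L_m)e^{tL_\Psi}R\,dt$$

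at $z_*$, where $\rho=1$, and use (A.3). Since $z_*$ is arbitrary, every transverse $R$ satisfies

$$\|e^{\xi L_\Psi}R\|\le K\big(e^{-\nu_0\xi}+\varepsilon^{1/4}e^{K\xi}\big)\|R\|.\tag{A.7}$$

### A.4 Projection on the adjoint modes

We define the coordinates $X$ by requiring $R=E-\Psi(X)$ to be transverse. Note that $\sum_{l\ne m}|\langle w_{j,m},e_{i,l}\rangle|=O(\varepsilon^2)$. In the maximum norm, the map $X\mapsto(\langle w_{j,m},E-\Psi(X)\rangle)_{j,m}$ therefore has derivative $-\mathrm{Id}+O(\varepsilon^2+\|E-\Psi\|)$. Its second derivatives are uniformly bounded. For $E$ near $\Psi(X^0)$, the contraction principle gives a locally unique zero $X$. It is continuously differentiable in $E$, and

$$|X-X^0|+\|R\|\le K_1\|E-\Psi(X^0)\|.\tag{A.8}$$

To bound $R$, freeze the train $\Psi_0$ at a time $\xi_0$ and let $r_0=\|R(\xi_0)\|$. By (A.5), $W=E-\Psi_0$ obeys

$$\partial_\xi W=L_{\Psi_0}W+O(\varepsilon+\|W\|^2),\qquad W(\xi_0)=R(\xi_0).$$

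On an interval of fixed length $t_0$, Gronwall's inequality gives $\|W\|\le K(t_0)(r_0+\varepsilon)$ for small $r_0$ and $\varepsilon$. Variation of constants and (A.7) then give

$$\|W(\xi_0+t_0)\|\le Ke^{-\nu_0t_0}r_0+K(t_0)\big[(\varepsilon^{1/4}+r_0)r_0+\varepsilon\big].$$

Choose $t_0$ with $K_1Ke^{-\nu_0t_0}\le1/4$, and then choose $\varepsilon_0$ small. By (A.8),

$$\|R(\xi_0+t_0)\|\le r_0/2+K\varepsilon.$$

Iteration proves $\|R\|\le Kr$ with $\nu=(\ln2)/t_0$.

It remains to project the exact equation

$$\sum_{i,l}e_{i,l}\,\partial_\xi X_{i,l}+\partial_\xi R=\mathcal F(\Psi)+\eta e^{i\Omega}\Psi(\cdot-\tau_f)+L_\Psi R+O(r^2)$$

on $w_{j,m}$. The terms are as follows.

- Differentiating the transversality condition gives $\langle w_{j,m},\partial_\xi R\rangle=O(r|\partial_\xi X|)$.
- Since $\langle w_{j,m},L_mR\rangle=0$, (A.6) gives $\langle w_{j,m},L_\Psi R\rangle=O(\varepsilon r)$.
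- Since $V=O(e^{-(\kappa-\Gamma)|z|})$ and $\kappa-\Gamma>\Gamma$, (A.5) gives $\langle w_{j,m},\mathcal F(\Psi)\rangle=C_je^{-\Gamma d_m}+O(\varepsilon^2)$.
- The feedback term gives exactly the sum in Eq. (4). This term is $O(\eta)$, because $|f(x,\chi)|\le Ke^{-2\Gamma|x|}$.

Thus $(\mathrm{Id}+O(r))\,\partial_\xi X$ equals the $O(\varepsilon)$ force in Eq. (4) plus $O(r^2)$. Inverting the matrix proves (I). ∎

### A.5 The explicit form of the resonant force

By (H) and the implicit function theorem, $(U,v,\omega)$ depends differentiably on $k$ once position and phase are fixed. Differentiating $\mathcal F(U)=0$ gives

$$L\,\partial_kU=U+v_ke_t+\omega_ke_p.$$

Projection on $w_{t,p}$ yields the first two sum rules.

For the other two we use $R=izU$, the generator of frequency shifts familiar from soliton perturbation theory. Since $\mathrm{Re}(\bar UR)=0$, the carriers do not respond to it. Hence

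$$L(izU)=iz\,\mathcal F(U)+\gamma^{-2}iU'+v\,iU=\gamma^{-2}iU'+v\,e_p.$$

Projection completes Eq. (7). Equation (8) follows by inserting Eq. (7) and the normalization into

$$\partial_xf_j(0,\chi)=\cos\chi\,\langle w_j,e_t\rangle-\sin\chi\,\langle w_j,iU'\rangle,\qquad\partial_\chi f_j(0,\chi)=\cos\chi\,\langle w_j,e_p\rangle-\sin\chi\,\langle w_j,U\rangle.$$

### A.6 Special configurations

From here on, constants may depend on $N$ and $\eta/\beta$.

#### A.6.1 Nearest-neighbor form and transfer to the HME

Suppose all $x_m$ stay below a fixed bound. We may then take $d=\tau_f-O(1)$, so that $\varepsilon$ is of order $\beta$. The feedback terms with $l\ne m-1$ sum to $O(\eta e^{-2\Gamma\tau_f})$.

After the time $\nu^{-1}\ln(1/\varepsilon)$ we have $r\le2\varepsilon$. By (A.8) and Eq. (4), the coordinates have moved by only $O(\delta+\varepsilon\ln(1/\varepsilon))$ up to then. Afterwards, in the slow time $\sigma=\beta\xi$, every such HME solution satisfies

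$$\partial_\sigma Y_m=\beta^{-1}\big[F(Y_{m-1})-F(Y_m)\big]+O(\varepsilon),\tag{A.9}$$

where $F/\beta$ is independent of $\tau_f$.

We use a standard consequence of variation of constants. Let all eigenvalues of $A$ have negative real part, and let $\partial_\sigma y=Ay+O(|y|^2+p)$ with $|y(0)|$ and $p$ small. Then

$$|y(\sigma)|\le K\big(|y(0)|e^{-\sigma/K}+p\big).\tag{A.10}$$

At a linearly stable steady state, apply this to (A.9) with $p=\varepsilon$. The estimate keeps the $x_m$ bounded, so (I) remains applicable forever. This proves the stability claim.

At a steady state with a growing mode, there is a neighborhood that solutions of Eq. (6) leave from arbitrarily close initial points. Each such escape takes a finite slow time. By Gronwall's inequality, the HME solution starting from the same train follows it to $O(\varepsilon)$. For large $\tau_f$, it therefore leaves a neighborhood of half the size.

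#### A.6.2 An isolated pair

The equation $F(0,\chi)=0$ is equivalent to

$$\beta=\Gamma\eta v_k\cos\chi,\qquad\sin\chi+\alpha_*\cos\chi=0.$$

For $v_k>0$ this gives Eq. (10), with $\cos\chi>0$. At this point, Eq. (8) yields

$$\frac{\operatorname{tr}H}{\eta\cos\chi}=2+\Gamma v_k-\alpha_*\omega_k,\qquad\frac{\det H}{\eta^2\cos^2\chi}=\Gamma v_k(1+\alpha_*^2)+(1-\alpha_*\mu_+)(1-\alpha_*\mu_-).$$

This proves Eq. (11). Persistence follows from $\det H\ne0$.

#### A.6.3 Splay states of $N$ pulses

The linearization of Eq. (6) is $\partial_\xi y_m=H(y_{m-1}-y_m)$ with $\sum y_m=0$. Fourier modes give the eigenvalues

$$\lambda=h_\pm(e^{-i\vartheta}-1),\qquad\vartheta=2\pi l/N,\quad l=1,\dots,N-1.$$

For $h=|h|e^{ia}$ we have $\mathrm{Re}\,\lambda=|h|[\cos(a-\vartheta)-\cos a]$. This is negative for all $l$ exactly when $h\ne0$ and $e^{ia}$ is closer to 1 than to any other $N$-th root of unity. That is the condition $|a|<\pi/N$.

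Real eigenvalues must therefore be positive. For a complex pair, $\cos a=\operatorname{tr}H/(2\sqrt{\det H})$. The two cases combine into Eq. (12), and Eq. (13) follows from Eq. (8). This proves (II). ∎

At resonance, Eq. (13) gives

$$(\operatorname{tr}H)^2-4\det H=\beta^2\big[1+2(2\alpha_*+\omega_k)\zeta+\mathcal D\zeta^2\big],\qquad\zeta=\frac\eta\beta\sin\chi.\tag{A.11}$$

For small $\eta/\beta$, this discriminant and the trace are positive for all $\chi$. Only $\det H>0$ remains, which is Eq. (14).

For $\eta/\beta\to\infty$, we have $h_\pm/\eta\to\cos\chi+\mu_\pm\sin\chi$. If $\mathcal D\ge0$, both limits must be positive. The stable set is then the intersection of two half-circles centered at $\arctan\mu_\pm$. If $\mathcal D<0$, the condition reads

$$2\cos\chi+\omega_k\sin\chi>\sqrt{|\mathcal D|}\,\cot(\pi/N)\,|\sin\chi|.$$

Solving it on $(0,\pi)$ and on $(-\pi,0)$ gives Eq. (15), and expansion in $1/N$ gives Eq. (16). Outside the closed arc there is a growing mode. Every state not at an endpoint thus keeps its stability type for large finite $\eta/\beta$.

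The count follows because the splay states are spaced by $2\pi/N$ in $\chi$. For $\mathcal D<0$ and large $N$, the endpoints of the arc are $\pm2\pi/(N\sqrt{|\mathcal D|})+O(N^{-2})$. Comparing them with $\pm2\pi/N$ and $\pm\pi/N$ gives the thresholds $\mathcal D=-1$ and $\mathcal D=-4$.

At fixed $\eta/\beta$, the stable set consists of a bounded number of arcs. As $N\to\infty$ it decreases to the set where both $h_\pm$ are real and positive. For $\mathcal D<0$, the discriminant (A.11) is nonnegative on a $\zeta$-interval of length $2\sqrt{(2\alpha_*+\omega_k)^2+|\mathcal D|}/|\mathcal D|$. For large $\eta/\beta$, this gives one arc near $\chi=0$, where $h_\pm>0$, and one near $\chi=\pi$, where $h_\pm<0$. The length of the first arc, divided by $2\pi$, gives Eq. (17).

#### A.6.4 Clusters

Fix a pattern and put $p=e^{-\Gamma\ell}$, which is small for large $\Lambda$. Take $\tau_f$ so large that $\varepsilon\le p^2$. The constant in (A.9) is independent of $\ell$, since it requires only an upper bound on the $x_m$. On a free bond with $x=-\ell+\tilde x$ and bounded $\tilde x$, the decay of $f$ gives

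$$\beta^{-1}F=\frac p\Gamma\binom1ce^{\Gamma\tilde x}+O(p^2),\tag{A.12}$$

uniformly in $\chi$. The phases of the free bonds therefore need not be controlled.

Let $u$ collect the deviations $Y_m-Y_b$ on the bound bonds. Since $F(Y_b)=0$, Eqs. (A.9) and (A.12) give

$$\partial_\sigma u=Au+O(|u|^2+p).\tag{A.13}$$

The free bonds cut the ring into open chains. Hence $A$ is block triangular with diagonal blocks $-H(Y_b)/\beta$, and all its eigenvalues have negative real part.

Number the free bonds cyclically by $i=1,\dots,M$. Let $y_i$ be the sum of the deviations of $x_m$ over the $i$-th free bond and the chain of bound bonds directly before it. Then $\sum y_i=0$ and $\tilde x_i=y_i+O(|u|)$. When we sum (A.9) over these bonds, the forces of the bound bonds cancel. By (A.12),

$$\partial_\sigma y_i=p\big[y_{i-1}-y_i+O(|y|^2+|u|+p)\big].\tag{A.14}$$

For $M=1$ we have $y=0$. Otherwise, in the time $p\sigma$, the linear part has the eigenvalues $e^{-2\pi il/M}-1$ with $l=1,\dots,M-1$. All of them have negative real part.

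As long as $|y|\le1$, applying (A.10) to (A.13) shows that $u$ stays small and decays to $O(p)$. Applying (A.10) to (A.14) then gives

$$|y|\le K(|y(0)|+|u(0)|+p)<1.$$

Both estimates therefore hold forever, and so does (I). Restarting (A.14) once $u=O(p)$ shows that eventually $y=O(p)$ as well. There are finitely many patterns, so one choice of $\Lambda$ and $\tau_f$ serves all of them. This proves (III). ∎
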